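\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eto}{\mathrm{e}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Short proofs for supersymmetric polar coordinates
and the Lloyd model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averaged Green's functions of a random Schr\"odinger operator have a
supersymmetric representation even when the potential has no moments.
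Disertori and Lager derived it from a polar coordinate formula. They used it to
show that a weak negative correlation on one bond changes the density of states
of the Lloyd model only slightly. We give short proofs of these results.
The polar formula is read off from a single Grassmann coefficient at a single
site. The estimate for the Lloyd model follows from two contour shifts and a
rank-two bound. It also improves: for bounded energies, the sum of the two
known error terms is replaced by their product.
\end{abstract}

\section{Introduction}

The Anderson model describes a quantum particle in a disordered crystal.
On a finite set $\Lambda\subset\Z^d$ with $N=|\Lambda|$ sites, its Hamiltonian is
\[
H_\Lambda=H_0+\lambda V,
\]
where $H_0=-\Delta$ is the lattice Laplacian, $\lambda>0$, and $V$ is a diagonal
matrix with real random entries $V_j$. Everything below holds for an arbitrary
Hermitian matrix $H_0$, so boundary conditions play no role.
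For $E,\tilde E\in\R$ and $\varepsilon>0$ we study the Green's function
$G_\Lambda(E+i\varepsilon)=(E+i\varepsilon-H_\Lambda)^{-1}$ and the generating
function
\[
\mathcal G_\varepsilon(E,\tilde E)=
\E\left[\frac{\det(E+i\varepsilon-H_\Lambda)}
{\det(\tilde E+i\varepsilon-H_\Lambda)}\right].
\]
The averaged density of states is the limit of
$-(\pi N)^{-1}\im\E[\trace G_\Lambda(E+i\varepsilon)]$ as $\varepsilon\downarrow0$.

The supersymmetric method expresses these quantities as Gaussian integrals over
complex and Grassmann variables. Expanding in the Grassmann variables produces
powers of $V$, which cannot be averaged if the tails are heavy. Disertori and
Lager \cite{DL} removed this obstacle with a polar coordinate formula, and
obtained a dual representation that needs no moments. Their application was the
Lloyd model, where $V$ is a linear image of independent Cauchy variables.
For non-negative coefficients they recovered the exact formula of Lloyd and
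Simon \cite{Lloyd,Simon} (see also \cite{Kozlov,KK}). For one negatively
correlated pair of sites they proved that it remains approximately true.

Recently Disertori, Fresta and Schonlau \cite{DFS} found a different moment-free
representation by integration by parts. Combined with a cluster expansion, it
gives smoothness of the density of states for many correlations of mixed sign.
That result requires strong disorder, whereas the comparison with the exact
formula in \cite{DL} concerns every $\lambda>0$.

We reprove all four theorems listed as main results in \cite[Section 2]{DL}
(numbers refer to the arXiv version). There are two simplifications.

The first concerns the polar formula. In \cite{DL} the coordinate change is
factored into three maps, which are treated by a Jacobian, a Berezinian and a
Taylor expansion in all radii. We substitute directly at one site and read off
one coefficient. The formula for $N$ sites is a product of $N$ copies of the
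resulting identity. As in \cite{DL}, the boundary term comes from integrating a
radial derivative. Such terms have a long history: see \cite[Appendix C]{ZH} for
polar coordinates on one superplane and \cite{Rothstein,AHP} for the general
theory, none of which is needed here.

The second and larger simplification concerns negative correlation. The proof in
\cite{DL} splits the dual integral into three regions and computes the terms
created at their interfaces (Proposition 2.3 there). It then estimates the pieces
by Schur complements and a Combes--Thomas bound. We bypass that proposition and
these estimates, and apply the residue theorem to the original average.
Deforming contours in the potential is a classical device \cite{CFS,KKN}. So is
averaging a sign-changing potential along a direction in which it is monotone
\cite{Veselic,ETV}. Our observation is that after a small shift in that
direction, the contours can be moved past the Cauchy poles to a depth inversely
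proportional to the correlation, where they carry little mass.

\paragraph{Overview of this article.}
Section \ref{sec:main} contains the statements. The polar formula and the dual
representation are proved in Section \ref{sec:polar}. The Lloyd model is treated
in Section \ref{sec:lloyd}, which is independent of Section \ref{sec:polar}.
Appendix \ref{app} fixes the conventions for Grassmann variables.

\section{Main results}\label{sec:main}

\subsection{Supersymmetric polar coordinates}

Attach to each site a supervector $\Phi_j=(z_j,\chi_j)^t$,
$\Phi_j^*=(\bar z_j,\bar\chi_j)$. The flat integral of a superfunction $f$ is
\[
I(f)=\int\prod_{j=1}^N\frac{\diff\re z_j\diff\im z_j}{\pi}
\diff\bar\chi_j\diff\chi_j\ f .
\]
Polar coordinates at site $j$ are given by the substitution
\begin{equation}\label{eq:Psi}
\begin{aligned}
z_j&=\eto^{i\theta_j}(r_j-\tfrac12\bar\rho_j\rho_j),&
\chi_j&=\sqrt{r_j}\,\rho_j,\\
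\bar z_j&=\eto^{-i\theta_j}(r_j-\tfrac12\bar\rho_j\rho_j),\qquad&
\bar\chi_j&=\sqrt{r_j}\,\bar\rho_j .
\end{aligned}
\end{equation}
For $\alpha\in\{0,1\}^N$, let $\Psi_\alpha$ perform \eqref{eq:Psi} at the sites
with $\alpha_j=0$ and set $\Phi_j=\Phi_j^*=0$ at the others, where we also put
$r_j=0$. In both cases
\begin{equation}\label{eq:radius}
(\Phi_j^*\Phi_j)\circ\Psi_\alpha=r_j^2 .
\end{equation}
We abbreviate
\[
\int_\alpha h\coloneqq\int\prod_{j:\,\alpha_j=0}
\frac{\diff r_j\diff\theta_j}{\pi}\diff\bar\rho_j\diff\rho_j\ h ,
\]
where $r_j\in(0,\infty)$, $\theta_j\in(0,2\pi)$, and the Grassmann integrals are
taken first.

\begin{theo}[Polar coordinates; {\cite[Theorem 2.1]{DL}}]\label{theo:polar}
Let $f$ be a superfunction with smooth integrable coefficients. Then
\begin{equation}\label{eq:polar}
I(f)=\sum_{\alpha\in\{0,1\}^N}\int_\alpha f\circ\Psi_\alpha
\end{equation}
whenever the Lebesgue integrals on the right exist. Whether or not they exist,
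for every $\eta\in C_c^\infty(\R)$ with $\eta(0)=1$ we have
\begin{equation}\label{eq:cutoff}
I(f)=\lim_{R\to\infty}\sum_{\alpha\in\{0,1\}^N}
\int_\alpha\eta(|r|^2/R)\,f\circ\Psi_\alpha .
\end{equation}
\end{theo}

\begin{proof}[Idea of the proof]
At one site, the flat integral is the polar integral plus the value at the
origin. We multiply these identities in Section \ref{sec:proofpolar}.
\end{proof}

\begin{rem}
Existence of the right side of \eqref{eq:polar} is implicit in \cite{DL}, but is
not automatic. For $N=2$, the function
$f=\exp(-|z_1|^2\eto^{|z_2|^2})\bar\chi_2\chi_2$ is integrable, while
$f\circ\Psi_{(1,0)}=r_2\bar\rho_2\rho_2$ is not. Formula \eqref{eq:cutoff} covers
such functions too.
\end{rem}

Now let $\hat\mu(t)=\E[\eto^{-i\sum_jt_jV_j}]$ and $r^2=(r_j^2)_{j\in\Lambda}$.
Fix $j,k\in\Lambda$ and set
\begin{gather*}
g=\eto^{i\bar z(\tilde E+i\varepsilon-H_0)z+i\bar\chi(E+i\varepsilon-H_0)\chi},\\
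g^+=z_j\bar z_k\,\eto^{i\Phi^*(E+i\varepsilon-H_0)\Phi},\qquad
g^-=z_k\bar z_j\,\eto^{-i\Phi^*(E-i\varepsilon-H_0)\Phi}.
\end{gather*}

\begin{theo}[Dual representation; {\cite[Theorem 2.2]{DL}}]\label{theo:dual}
For every joint distribution of the $V_j$,
\begin{align*}
\mathcal G_\varepsilon(E,\tilde E)
&=\sum_\alpha\int_\alpha\hat\mu(\lambda r^2)\;g\circ\Psi_\alpha,\\
\E\big[|G_\Lambda(E+i\varepsilon)_{jk}|^2\big]
&=\sum_{\alpha,\tilde\alpha}\int_\alpha\int_{\tilde\alpha}
\hat\mu\big(\lambda(r^2-\tilde r^2)\big)\,
(g^+\circ\Psi_\alpha)\,(g^-\circ\Psi_{\tilde\alpha}).
\end{align*}
Here $\int_{\tilde\alpha}$ and $\Psi_{\tilde\alpha}$ refer to a second copy of the
polar variables, with radii $\tilde r_j$.
\end{theo}

\begin{proof}[Idea of the proof]
By \eqref{eq:radius}, the potential enters the polar integrals only through a
phase. See Section \ref{sec:proofdual}.
\end{proof}

\subsection{Applications to the Lloyd model}

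Let $V_j=\sum_kT_{jk}W_k$, where $T$ is a real matrix and the $W_k$,
$k\in\Lambda$, are independent with density
\[
p(w)=\frac1{\pi(1+w^2)} .
\]
Let $\hat T$ be the diagonal matrix with entries $\hat T_{jj}=\sum_kT_{jk}$.

\begin{theo}[Exact formulas; {\cite[Theorem 2.4]{DL}}]\label{theo:exact}
If $T_{jk}\ge0$ and $\hat T_{jj}>0$ for all $j,k$, then
\begin{align*}
\lim_{\varepsilon\downarrow0}\mathcal G_\varepsilon(E,\tilde E)
&=\frac{\det(E+i\lambda\hat T-H_0)}{\det(\tilde E+i\lambda\hat T-H_0)},\\
\lim_{\varepsilon\downarrow0}\E[\trace G_\Lambda(E+i\varepsilon)]
&=\trace(E+i\lambda\hat T-H_0)^{-1}.
\end{align*}
\end{theo}

In the toy model of \cite{DL}, two sites labelled $1$ and $2$ are negatively
correlated:
\begin{equation}\label{eq:T}
T_{jj}=1,\qquad T_{12}=T_{21}=-\delta^2,\qquad T_{jk}=0\ \text{ otherwise}.
\end{equation}
We do not need the two sites to be neighbours.

\begin{theo}[Toy model; cf.\ {\cite[Theorem 2.5]{DL}}]\label{theo:toy}
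Let $T$ be given by \eqref{eq:T} with $0<\delta\le\frac14$. For all $\lambda>0$
and $E\in\R$, the limit below exists and
\begin{equation}\label{eq:abs}
\Big|\lim_{\varepsilon\downarrow0}\E[\trace G_\Lambda(E+i\varepsilon)]
-\trace(E+i\lambda\hat T-H_0)^{-1}\Big|\le\frac{200\,\delta^2}{\lambda}.
\end{equation}
Moreover, the limit equals $\trace(E+i\lambda\hat T-H_0)^{-1}\,[1+\mathcal E]$ with
\begin{equation}\label{eq:rel}
|\mathcal E|\le\frac{220\,\delta^2}{|\Lambda|}
\Big(1+\frac{\|E-H_0\|}{\lambda}\Big)^2 .
\end{equation}
\end{theo}

\begin{proof}[Idea of the proof]
We lower the contours of $W_1,W_2$ together to depth $\frac12$, and then
separately to depth $1/(4\delta^2)$. The double residue is the exact formula,
and the remaining contours have mass $\mathcal O(\delta^2)$.
See Section \ref{sec:prooftoy}.
\end{proof}

For $H_0=-\Delta$, the norm $\|H_0\|$ is bounded independently of $\Lambda$.
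Hence \eqref{eq:rel} implies the assertion of \cite[Theorem 2.5]{DL}, namely
\begin{equation}\label{eq:DL}
\mathcal E=\mathcal O\big(\delta^2(1+\lambda^{-1})^2\big)+\mathcal O(|\Lambda|^{-1})
\qquad\text{for }\delta\ll(1+\lambda^{-1})^{-1},
\end{equation}
and for bounded $E$ it replaces the sum by the product. The remark closing
Section \ref{sec:prooftoy} shows that \eqref{eq:DL} is even uniform in $E\in\R$.

\begin{example}
Take $H_0=0$ and $E=0$. Both $V_1$ and $V_2$ are Cauchy variables of width
$1+\delta^2$, so the left side of \eqref{eq:abs} equals
$4\delta^2/(\lambda(1-\delta^4))$. Thus, for general $H_0$, the bound
\eqref{eq:abs} is optimal up to the constant.
\end{example}

\section{Supersymmetric polar coordinates}\label{sec:polar}

\subsection{Proof of Theorem \ref{theo:polar}}\label{sec:proofpolar}

\begin{proof}
Suppose first that $f$ has compact support. Fix a site $j$, drop its index from
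the variables, and write
\[
f=f_0+\chi f_1+\bar\chi f_2+\bar\chi\chi f_3,
\]
where $f_0,\dots,f_3$ depend on $z$ and on the other sites. The substitution
\eqref{eq:Psi} turns $f$ into
\[
f_0+\sqrt r\,(\rho f_1+\bar\rho f_2)
+\bar\rho\rho\,\big(rf_3-\tfrac12\partial_rf_0\big),
\]
with all coefficients evaluated at $z=r\eto^{i\theta}$. The polar integral at
site $j$ is therefore
\begin{equation}\label{eq:onesite}
P_jf=\frac1\pi\int_0^{2\pi}\!\!\int_0^\infty
\big(-rf_3+\tfrac12\partial_rf_0\big)\diff r\diff\theta=I_jf-Z_jf,
\end{equation}
where $I_j$ is the flat integral at site $j$ and $Z_jf=f_0|_{z=0}$.
These three operations preserve smoothness and compact support in the remaining
variables. They are even, so operations at different sites commute. Thus
\[
I(f)=\prod_{j=1}^N(P_j+Z_j)\,f,
\]
and expanding the product gives \eqref{eq:polar}.

For general $f$, apply this to $f_R=\eta(\Phi^*\Phi/R)f$. By \eqref{eq:radius},
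$I(f_R)$ equals the sum in \eqref{eq:cutoff}. The coefficients of
\[
\eta(\Phi^*\Phi/R)=\sum_{n=0}^N\frac{\eta^{(n)}(|z|^2/R)}{n!\,R^n}
\Big(\sum_j\bar\chi_j\chi_j\Big)^n
\]
are uniformly bounded for $R\ge1$ and tend pointwise to those of the constant $1$.
Dominated convergence gives $I(f_R)\to I(f)$, which is \eqref{eq:cutoff}.
If the integrals in \eqref{eq:polar} exist, it also removes the cutoff in each
of them.
\end{proof}

\subsection{Proof of Theorem \ref{theo:dual}}\label{sec:proofdual}

\begin{proof}
This deduction is the same as in \cite{DL}. Fix $V$ and put
$u_\pm=\eto^{\mp i\lambda\Phi^*V\Phi}$. The matrix
$B=-i(E+i\varepsilon-H_\Lambda)$ has $\re B=\varepsilon$ and
$B^{-1}=iG_\Lambda(E+i\varepsilon)$. The Gaussian formulas \eqref{eq:gauss},
applied to $B$, to its analogue at $\tilde E$ and to $B^*$, give
\begin{gather*}
\frac{\det(E+i\varepsilon-H_\Lambda)}{\det(\tilde E+i\varepsilon-H_\Lambda)}
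=I(u_+g),\\
|G_\Lambda(E+i\varepsilon)_{jk}|^2=I(u_+g^+)\,I(u_-g^-).
\end{gather*}
By \eqref{eq:radius}, $u_\pm\circ\Psi_\alpha=\eto^{\mp i\lambda\sum_lV_lr_l^2}$
is a number of modulus one. The coefficients of $g\circ\Psi_\alpha$ and
$g^\pm\circ\Psi_\alpha$ do not depend on $V$, and are bounded by a polynomial in
$|r|$ times $\eto^{-\varepsilon|r|^2}$. So \eqref{eq:polar} applies to each of
the three integrals, and Fubini's theorem lets us average the phases first.
\end{proof}

\section{Applications to the Lloyd model}\label{sec:lloyd}

For $s\ge0$, $s\ne1$, let $\nu_s$ be the finite complex measure $p(w)\diff w$ on
the line $\R-is$, oriented from left to right. In particular $\nu_0$ is the
Cauchy distribution. We write $\|\nu_s\|$ for the total variation.

\begin{lemma}\label{lem}
Let $0\le s<1<L$. If $F$ is holomorphic near the strip $s\le-\im w\le L$ and
bounded on it, then
\begin{equation}\label{eq:residue}
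\int F\diff\nu_s=F(-i)+\int F\diff\nu_L,\qquad\text{and}\qquad
\|\nu_L\|\le\frac1{L-1}.
\end{equation}
If $F$ is holomorphic near the half-plane $\im w\le0$ and bounded on it, then
$\int F\diff\nu_0=F(-i)$.
\end{lemma}

\begin{proof}
The function $p$ decays quadratically, and its only pole in the strip is $-i$,
with residue $-1/(2\pi i)$. The residue theorem gives the identity. The bound
follows from $|1+w^2|\ge x^2+(L-1)^2$ for $w=x-iL$. For the last claim, let
$L\to\infty$.
\end{proof}

For $w=x-iy$ with $x,y\in\R^\Lambda$, and for $\varepsilon\ge0$, define
\begin{align*}
A(w)&=E+i\varepsilon-H_0-\lambda\diag(Tw),\\
A_*&=A(-i,\dots,-i)=E+i\varepsilon+i\lambda\hat T-H_0 .
\end{align*}
Then $G_\Lambda(E+i\varepsilon)=A(W)^{-1}$ and
$\im A(w)=\varepsilon+\lambda\diag(Ty)$. Since
$\|A\psi\|\,\|\psi\|\ge\langle\psi,(\im A)\psi\rangle$, the matrix $A(w)$ is
invertible with
\begin{equation}\label{eq:norm}
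\|A(w)^{-1}\|\le\frac1{\varepsilon+\lambda\min_j(Ty)_j}
\end{equation}
whenever the denominator is positive.

\subsection{Proof of Theorem \ref{theo:exact}}

\begin{proof}
This is the classical residue argument. Let $\varepsilon>0$. If all $y_k\ge0$,
then all $(Ty)_j\ge0$. By \eqref{eq:norm}, $A(w)^{-1}$ is holomorphic and bounded
on this set. The same holds for its analogue $\tilde A(w)^{-1}$ at energy
$\tilde E$, and hence for
\[
\frac{\det A(w)}{\det\tilde A(w)}=\det\big(1+(E-\tilde E)\tilde A(w)^{-1}\big).
\]
By Lemma \ref{lem}, averaging these functions replaces each $W_k$ in turn by $-i$.
Since $\hat T>0$, the matrices $A_*$ and $\tilde A_*$ remain invertible at
$\varepsilon=0$, and we may pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{theo:toy}}\label{sec:prooftoy}

\begin{proof}
Let $\varepsilon>0$. For fixed real $W_1,W_2$, averaging the other variables
replaces them by $-i$, as in the previous proof. Hence
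\[
D_\varepsilon\coloneqq\E[\trace G_\Lambda(E+i\varepsilon)]-\trace A_*^{-1}
=\iint F\diff\nu_0\diff\nu_0,
\]
where
\[
F(w_1,w_2)=\trace\big[A(w_1,w_2,-i,\dots,-i)^{-1}-A_*^{-1}\big].
\]
Put $L=1/(4\delta^2)\ge4$. If $y_1,y_2\in[\frac12,L]$, then $y_1-\delta^2y_2$ and
$y_2-\delta^2y_1$ are at least $\frac14$. By \eqref{eq:norm}, both inverses in $F$
then have norm at most $4/\lambda$. Their difference $A^{-1}(A_*-A)A_*^{-1}$ has
rank at most two. So $F$ is holomorphic there, and
\begin{equation}\label{eq:F}
|F(w_1,w_2)|\le\frac{16}\lambda\qquad
\text{for }y_1,y_2\in[\tfrac12,L]\text{ and all }\varepsilon\ge0 .
\end{equation}

\paragraph{Moving both contours together.}
Substitute $(w_1,w_2)=(t,t+u)$ and fix $u\in\R$. On the strip
$0\le-\im t\le\frac12$ we have $y_1=y_2$, so
$(Ty)_1=(Ty)_2=(1-\delta^2)y_1\ge0$. By \eqref{eq:norm}, $F(t,t+u)$ is holomorphic
there and bounded by $4/\varepsilon$. The factor $p(t)p(t+u)$ decays and has no
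pole in the strip. We move $t$ to $\R-\frac i2$ and integrate over $u$, which gives
\begin{equation}\label{eq:half}
D_\varepsilon=\iint F\diff\nu_{1/2}\diff\nu_{1/2}.
\end{equation}
By \eqref{eq:F} and dominated convergence,
$D_0=\lim_{\varepsilon\downarrow0}D_\varepsilon$ exists and is given by
\eqref{eq:half} with $\varepsilon=0$. From now on $\varepsilon=0$.

\paragraph{Crossing the poles.}
By \eqref{eq:F}, we can apply \eqref{eq:residue} in each variable. Since
$F(-i,-i)=0$, the result is
\[
D_0=\int\big[F(w,-i)+F(-i,w)\big]\diff\nu_L(w)+\iint F\diff\nu_L\diff\nu_L .
\]
Here $\|\nu_L\|\le(L-1)^{-1}\le\frac{16}3\delta^2\le\frac13$. Therefore
\[
|D_0|\le\frac{16}\lambda\,\|\nu_L\|\,\big(2+\|\nu_L\|\big)
\le\frac{200\,\delta^2}\lambda,
\]
which is \eqref{eq:abs}.

\paragraph{The relative error.}
Every eigenvalue $\zeta$ of $A_*$ satisfies $|\zeta|\le\lambda+\|E-H_0\|$.
Testing $\im A_*=\lambda\hat T$ on an eigenvector shows that
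$\im\zeta\ge\frac{15}{16}\lambda$. Summing with algebraic multiplicity,
\[
|\trace A_*^{-1}|\ge\sum_\zeta\frac{\im\zeta}{|\zeta|^2}
\ge\frac{15}{16}\,\frac{\lambda\,|\Lambda|}{(\lambda+\|E-H_0\|)^2}.
\]
As $\mathcal E=D_0/\trace A_*^{-1}$, this proves \eqref{eq:rel}.
\end{proof}

\begin{rem}
The constants in \eqref{eq:DL} can be chosen to depend only on a bound for
$\|H_0\|$. For $|E|\le4(\|H_0\|+\lambda)$ this follows from \eqref{eq:rel}.
For larger $|E|$ we have $\|A_*-E\|\le|E|/4$, and the Neumann series gives
$|\trace A_*^{-1}|\ge2|\Lambda|/(3|E|)$. On the part of \eqref{eq:half} where
$|w_1|,|w_2|\le|E|/(8\lambda)$, we have $\|A-E\|\le|E|/2$ and hence $|F|\le8/|E|$.
The rest has total variation $\mathcal O(\lambda/|E|)$ by the quadratic decay of
$p$, and \eqref{eq:F} applies to it. Thus $D_0=\mathcal O(|E|^{-1})$ and
$\mathcal E=\mathcal O(|\Lambda|^{-1})$, with absolute constants.
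\end{rem}

\appendix
\section{Super analysis}\label{app}

We use only the following definitions and textbook facts; see \cite{Berezin}.

A superfunction is a polynomial in anticommuting generators $\bar\chi_j,\chi_j$,
$1\le j\le N$, whose coefficients are smooth functions on $\C^N\cong\R^{2N}$.
For a matrix $B$ we write $\Phi^*B\Phi=\bar zBz+\bar\chi B\chi$,
$\re B=(B+B^*)/2$ and $\im B=(B-B^*)/(2i)$.

A smooth function of even arguments is defined by its Taylor expansion in their
nilpotent parts, which terminates. For instance, \eqref{eq:Psi} sends a smooth
function $h$ on $\C$ to
\[
h(r\eto^{i\theta})-\tfrac12\bar\rho\rho\,\partial_r\big[h(r\eto^{i\theta})\big].
\]
By the product and chain rules, substitution respects products and composition
with smooth functions, and can be carried out one site at a time.

Grassmann integration is left differentiation:
$\int\diff\bar\chi_j\diff\chi_j=\partial_{\bar\chi_j}\partial_{\chi_j}$. This
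operation sends $\bar\chi_j\chi_j$ to $-1$, annihilates $1,\chi_j,\bar\chi_j$, and
commutes with all other generators. The same conventions apply to
$\bar\rho_j,\rho_j$.

Finally, for complex $N\times N$ matrices $B,C$ with $\re B>0$, the complex and
Grassmann Gaussian integrals give
\begin{equation}\label{eq:gauss}
I\big(\eto^{-\bar zBz-\bar\chi C\chi}\big)=\frac{\det C}{\det B},\qquad
I\big(z_j\bar z_k\,\eto^{-\Phi^*B\Phi}\big)=(B^{-1})_{jk}.
\end{equation}

\end{document}
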